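\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage{hyperref}
\usepackage[capitalize,noabbrev]{cleveref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dis}{dis}

\title{Sorting by toppling in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hopkins, McConville and Propp discovered that labeled chip-firing on a line sorts the chips. We show that the phenomenon persists asymptotically on $\Z^d$ for every $d \geq 2$. Chips labeled $1$ through $N$ are added one at a time at the origin. When a site topples, the smallest of $2d$ randomly picked chips moves left, the largest moves right, and the others move sideways at random. For every insertion order, the rows of the resulting sandpile are sorted up to an average error of $o(N)$ in the labels. Further, we determine the scaling limit of the labels. It is a deterministic function on the Pegden--Smart limit shape, and its level sets are given by a nonlinear diffusion equation. For a uniformly random insertion order, the proportion of inversions within the rows tends to zero.
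\end{abstract}

\maketitle

\section{Introduction}

In labeled chip-firing on $\Z$, two chips sharing a site may be fired, and the one with the smaller label steps left while the other steps right. Hopkins--McConville--Propp~\cite{HMP} proved that an even number of chips started at the origin is always sorted by this process. Klivans--Liscio~\cite{KL} found a second proof that covers several variants of the path, and Galashin--Hopkins--McConville--Postnikov~\cite{GHMP} placed the result in the setting of root systems. The basic step, in which one extra chip is added to a stable configuration, was studied by Ayyer--Hathcock--Tetali~\cite{AHT} and Ayyer--B\'enyi~\cite{AB}. The latter classified the permutations that can result from it.

The question of which other graphs support such a phenomenon goes back to~\cite[Section 3]{HMP}. It has been pursued on trees~\cite{MN,IL}, on stars~\cite{GLS} and on directed lattices~\cite{IKL}. As far as we know, no sorting theorem has been proved on the standard setting for sandpiles, the lattice $\Z^d$ with $d \geq 2$. The proofs on the line depend on knowing the unlabeled process exactly. On $\Z^d$ the unlabeled pile forms an intricate fractal-like pattern, and even the existence of its scaling limit is a substantial theorem of Pegden--Smart~\cite{PS}.

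In this paper we prove a sorting theorem in every dimension. We iterate the step of~\cite{AHT,AB}, adding an extra chip at the origin and toppling until the configuration is stable. The final configuration is no longer deterministic, and exact sorting fails already for five chips. Our first result is that the rows are nevertheless asymptotically sorted, whatever the order in which the chips are added.

Our second result is a labeled version of the theorem of Pegden and Smart. If the insertion orders converge, then the label of a chip is asymptotically a deterministic function of its position. We characterize this function by a nonlinear diffusion equation in $d-1$ variables. For a random insertion order we also show that almost all pairs of chips in a common row are correctly ordered.

The proofs begin, as for sorting networks~\cite[Section 5.3.4]{Knuth}, by recording only whether each chip is large or small. Topplings that involve both types turn out to be rare. An energy estimate then shows that the two types occupy separate regions with an interface of finite area. Finally, we show that the interface can never have large chips on its left. The energy estimate is related to the duality method of Pierre--Schmitt~\cite{PiS}, a lattice version of which appears in~\cite{BMM}.

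The article is organized as follows. \cref{sec:model} defines the model and states the results. \cref{sec:unlabeled} collects what we need about unlabeled sandpiles. We prove the separation of large and small chips in \cref{sec:two} and determine the orientation of the interface in \cref{sec:rows}. The main theorems are deduced in \cref{sec:resultant}.

\section{The toppling model}
\label{sec:model}

Fix $d \geq 2$. We write points of $\Z^d$ or $\R^d$ as $x = (x_1,y)$. A \emph{row} is a line on which $y$ is constant, and it is read from left to right in the direction $e_1$. A site is \emph{unstable} if it holds at least $2d$ chips. Given an \emph{insertion order} $\pi \in S_N$, we do the following for $k = 1,\dots,N$.
\begin{itemize}
\item[1.] Place the chip labeled $\pi_k$ at the origin.
\item[2.] If no site is unstable, proceed to the next $k$. Otherwise choose an unstable site $x$.
\item[3.] Select $2d$ of the chips at $x$ uniformly at random.
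\item[4.] Send the smallest to $x-e_1$ and the largest to $x+e_1$. Send the other $2d-2$ to the remaining neighbors of $x$ by a uniformly random bijection.
\item[5.] Return to step 2.
\end{itemize}
Steps 3 and 4 form a \emph{toppling}, and the topplings that follow the $k$'th insertion form the $k$'th \emph{avalanche}. For $d=1$, this is the toppling of~\cite{HMP,AB}. For $d=2$ and $\pi = 23451$, the only toppling comes after the fourth insertion, and the result is one of
\[
\begin{array}{ccc} &3& \\ 2&1&5 \\ &4& \end{array}
\qquad \text{and} \qquad
\begin{array}{ccc} &4& \\ 2&1&5 \\ &3& \end{array}.
\]
Thus the outcome is random, and its rows need not be sorted exactly.

Throughout, $R = N^{1/d}$ is the linear scale of the pile. The letters $C$ and $c$ in estimates denote positive constants which depend only on $d$ unless we say otherwise. The rule for choosing the site in step 2 may be random and may depend on the entire past, including the labels. We impose one condition on it.

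\begin{definition}
A sequence of rules is \emph{tame} if the largest number of chips ever present at one site, divided by $R$, tends to $0$ in probability as $N \to \infty$.
\end{definition}

The condition is mild, and it holds for the rule used in~\cite{AB}.

\begin{proposition}
\label{prop:tame}
Under any rule, no site ever holds more than $CR$ chips. The rule that chooses an unstable site uniformly at random is tame.
\end{proposition}

We call the final configuration the \emph{resultant configuration}. The \emph{word} of one of its rows lists the labels in that row from left to right, with the chips at a single site listed in decreasing order.

\begin{definition}
For a word $w$, let $w^{\uparrow}$ be its increasing rearrangement. The \emph{disorder} of a configuration is
\[
\dis = \sum_{\text{rows}} \; \sum_i |w_i - w_i^{\uparrow}|.
\]
\end{definition}

If the labels were assigned to the chips at random, the disorder would be of order $N^2$. Our first main result is that toppling sorts the rows.

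\begin{theorem}
\label{thm:sort}
For any sequence of insertion orders $\pi^{(N)} \in S_N$ and any tame rules, the resultant configuration satisfies $\dis/N^2 \to 0$ in probability.
\end{theorem}

To describe where the chips end up, we recall the unlabeled limit. By the abelian property~\cite{Dhar}, the number $s_n(x)$ of chips at $x$ after $n$ avalanches and the number $u_n(x)$ of topplings at $x$ so far do not depend on any choices. They are related by $\Delta u_n = s_n - n\delta_0$, where $\Delta f(x) = \sum_{z \sim x} (f(z)-f(x))$. We use the same symbol for the Laplacian on Euclidean space.

\begin{theorem}[{\cite{LP}, \cite[Theorem 1.1 and Section 4]{PS}}]
\label{thm:PS}
The functions $s_n$ and $u_n$ vanish outside a ball of radius $Cn^{1/d}$. The functions $s_n(n^{1/d}x)$ converge weakly-$*$ to some $s \in L^\infty(\R^d)$ with $0 \leq s \leq 2d-1$ and $\int s = 1$. The functions $n^{-2/d}u_n(n^{1/d}x)$ converge locally uniformly on $\R^d \setminus \{0\}$ to the compactly supported solution $U$ of $\Delta U = s - \delta_0$.
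\end{theorem}

Let $\Omega = \{U>0\}$, which includes the origin. For $0 < t \leq 1$, put
\[
\Omega_t = t^{1/d}\Omega, \qquad \rho_t(x) = s(t^{-1/d}x), \qquad a_t(x) = \frac{\partial}{\partial t} \Big( t^{2/d}\, U(t^{-1/d}x) \Big).
\]
These are the shape, the density and the toppling rate of the pile after $tN$ insertions. We show in \cref{lem:limit} that, up to null sets, $\rho_t$ and $a_t$ are positive on $\Omega_t$ and zero elsewhere.

Let $\bar\rho_t(y) = \int \rho_t(x_1,y)\,dx_1$. For a measurable function $h$ on $\R^{d-1}$ with $0 \leq h \leq \bar\rho_t$, choose a bounded measurable $\xi$ such that $\int_{\xi(y)}^\infty \rho_t(x_1,y)\,dx_1 = h(y)$, and set
\[
S_t(h) = \rho_t \ind_{\{x_1 > \xi(y)\}}, \qquad \Psi_t(h)(y) = \int_{\xi(y)}^\infty a_t(x_1,y)\,dx_1.
\]
Thus $S_t(h)$ packs mass $h(y)$ into the right end of the row $y$. We call it a \emph{sorted profile}. For almost every $y$, the number $\Psi_t(h)(y)$ is a strictly increasing function of $h(y)$.

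\begin{proposition}
\label{prop:pde}
For every measurable $\beta \colon [0,1] \to [0,1]$, there is a unique measurable family $h_t = h_t^\beta$ with $0 \leq h_t \leq \bar\rho_t$ such that, for all $0 < t \leq 1$,
\begin{equation}
\label{eq:pde}
h_t = \Delta_y \int_0^t \Psi_\tau(h_\tau)\,d\tau + \Big( \int_0^t \beta(\tau)\,d\tau \Big) \delta_0
\end{equation}
in the sense of distributions on $\R^{d-1}$.
\end{proposition}

In differential form, this is $\partial_t h = \Delta_y \Psi_t(h) + \beta(t)\delta_0$ with $h_0=0$.

Recall that a \emph{permuton} is a probability measure on $[0,1]^2$ with uniform marginals~\cite{HKMRS}. Permutations converge to a permuton $\gamma$ if the uniform measures on the points $(k/N,\pi_k/N)$ converge weakly to $\gamma$. For $\theta \in [0,1]$, define $\beta_\theta$ by
\[
\int_0^t \beta_\theta(\tau)\,d\tau = \gamma \big( [0,t] \times (\theta,1] \big).
\]
Let $X_j$ denote the position of the chip labeled $j$. Our second main result gives the scaling limit of the labels.

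\begin{theorem}
\label{thm:limit}
For each permuton $\gamma$ there is a measurable function $\lambda \colon \R^d \to [0,1]$, nondecreasing in $x_1$, with the following property. Suppose that the insertion orders, which may be random, converge in probability to $\gamma$, and that the rules are tame. Then for every continuous $F$, the resultant configuration satisfies
\[
\frac1N \sum_{j=1}^N F\Big( \frac{X_j}{R}, \frac jN \Big) \longrightarrow \int F(x,\lambda(x))\, s(x)\,dx
\]
in probability. The function $\lambda$ is determined almost everywhere on $\Omega$ by
\begin{equation}
\label{eq:levels}
s \ind_{\{\lambda > \theta\}} = S_1\big( h_1^{\beta_\theta} \big), \qquad 0 \leq \theta \leq 1.
\end{equation}
\end{theorem}

In particular, the limit does not depend on the rule in step 2. For random insertion orders we can count inversions as well. Note that the number of pairs of chips in a common row is of order $NR$.

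\begin{theorem}
\label{thm:random}
Let $\pi \in S_N$ be uniformly random and let the rules be tame. Then the total number of inversions in the words of the rows is $o(NR)$ in probability. Moreover, all but $o(N)$ of the chips with label greater than $N/2$ end in the half-space $x_1>0$, in probability.
\end{theorem}

\cref{prop:tame} is proved in \cref{sec:unlabeled}. \cref{thm:sort}, \cref{prop:pde}, \cref{thm:limit} and \cref{thm:random} are proved in \cref{sec:resultant}.

\begin{remark}
Our proofs give no rate of convergence. They use the randomness in steps 3 and 4 and the fact that the chips are added one at a time. Unlike~\cite{HMP}, we make no claim about adversarial choices of the chips to be toppled.
\end{remark}

\section{Unlabeled sandpiles}
\label{sec:unlabeled}

By a \emph{moment} we mean the state of the process after some insertion or toppling. The $k$'th insertion, and the moments and topplings of the $k$'th avalanche, are assigned the \emph{time} $k/N$. By \cref{thm:PS}, all chips remain within distance $CR$ of the origin, and there are at most $CNR^2$ topplings.

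The first lemma adapts known arguments. For monotonicity of the odometer see~\cite{AS}, and for the lower bound on the density see~\cite{Dhar,LP}.

\begin{lemma}
\label{lem:limit}
\begin{enumerate}
\item The set $\Omega$ is bounded and open, and it meets every row in a possibly empty interval.
\item Almost everywhere, $s \geq d$ on $\Omega$ and $s=0$ outside $\Omega$.
\item The function $(x,t) \mapsto a_t(x)$ is integrable, and it is continuous for $x \neq 0$. It is positive on $\Omega_t \setminus \{0\}$ and zero outside $\Omega_t$.
\item Place a mass $1/(NR^2)$ at $(x/R,t)$ for each toppling at site $x$ and time $t$. The resulting measure converges weakly to $a_t(x)\,dx\,dt$ on $\R^d \times [0,1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Away from the origin $\Delta U$ is bounded, so $U$ is locally in $W^{2,p}$ for all finite $p$, and in particular is $C^1$. Also, $U$ tends to infinity at the origin. The function $u_n$ is the limit of the functions
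\[
v_0 = 0, \qquad v_{j+1}(x) = \Big\lfloor \frac{1}{2d} \Big( n\delta_0(x) + \sum_{z \sim x} v_j(z) \Big) \Big\rfloor,
\]
which are even in each coordinate. We claim that $v_j(x+2e_i) \leq v_j(x)$ whenever $x_i \geq -1$. For $x_i=-1$ this holds by symmetry. For $x_i \geq 0$ it follows by induction on $j$, comparing the sums term by term. Hence $U$ is even and nonincreasing in each $|x_i|$, which proves (1).

Let $Q$ be a closed cube in $\Omega \setminus \{0\}$. For large $n$, every site of $n^{1/d}Q$ has toppled. For each edge in this cube, the endpoint that topples last sends the other endpoint a chip which stays there. So the cube holds at least as many chips as it has edges, and $\int_Q s \geq d|Q|$. The second derivatives of $U$ vanish almost everywhere on $\{U=0\}$. This proves (2).

For $x \neq 0$ and $z = t^{-1/d}x$, we have
\[
a_t(x) = \frac1d\, t^{2/d-1} \big( 2U(z) - z \cdot \nabla U(z) \big).
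\]
By monotonicity, $z \cdot \nabla U(z) \leq 0$. Since $U \geq 0$, its gradient vanishes wherever $U$ does. Further, $\int_0^1 a_t\,dt = U$, and (3) follows.

The topplings up to time $t$ are counted by $u_{\lfloor tN \rfloor}$, so (4) holds away from $x=0$ by \cref{thm:PS}. No mass accumulates at $x=0$, because $2d \sum u_n = \sum |x|^2 s_n$ and $2d \int U = \int |x|^2 s$.
\end{proof}

Next we bound a single avalanche by the least action argument of~\cite{FLP}.

\begin{lemma}
\label{lem:avalanche}
Each site topples at most $CR$ times in each avalanche. At every moment, a ball of radius $\ell \geq 1$ contains at most $C(\ell^d + R\ell^{d-2})$ chips.
\end{lemma}

\begin{proof}
Choose an integer $L \leq CR$ such that only sites with $|x_1| < L$ ever topple, and let $v(x) = L - |x_1|$. Suppose that $x$ is the first site about to topple more than $v(x)$ times in the avalanche. At that moment it holds at most $2d-1+\delta_0(x)+\Delta v(x) \leq 2d-1$ chips, which is impossible.

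At any moment the numbers of chips are given by $\omega + \Delta g$. Here $\omega \leq 2d$ is the configuration just after the last insertion, and $0 \leq g \leq CR$ counts the topplings since then. Sum this against a nonnegative cutoff function which equals $1$ on the ball, is supported on the ball of twice the radius, and has Laplacian $O(\ell^{-2})$. Summation by parts gives the second claim.
\end{proof}

\begin{proof}[Proof of \cref{prop:tame}]
The first claim is the case $\ell=1$ of \cref{lem:avalanche}.

For the uniform rule, consider a maximal period during which a site $x$ is unstable. It begins with exactly $2d$ chips at $x$. Observe this pile whenever $x$ or one of its neighbors topples. If $j \leq 2d$ neighbors are unstable, its conditional expected change is $(j-2d)/(j+1) \leq 0$. The pile is therefore a supermartingale with bounded increments, and by \cref{lem:avalanche} it makes at most $CR$ steps in the period. By Azuma's inequality, it rises by $R^{2/3}$ with probability at most $\exp(-cR^{1/3})$. Site $x$ has at most $u_N(x)$ such periods, and $\sum_x u_N(x) \leq CNR^2$. A union bound completes the proof.
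\end{proof}

\section{Large and small chips}
\label{sec:two}

In this section and the next, we fix tame rules and a threshold for each $N$. Chips above the threshold are \emph{large} and the others are \emph{small}. We assume that there is a measurable $\beta \colon [0,1] \to [0,1]$, called the \emph{source}, such that for every $t$,
\begin{equation}
\label{eq:source}
\frac1N \#\{ k \leq tN : \pi_k \text{ is large} \} \longrightarrow \int_0^t \beta \quad \text{in probability.}
\end{equation}
All statements apply equally when $N$ runs through a subsequence.

A toppling is \emph{pure} if the selected chips all have the same type, and \emph{mixed} otherwise. We use the sign $+$ for large chips and $-$ for small chips. At a given moment, let $\sigma^{\pm}_N$ be the measure with mass $1/N$ at $X_j/R$ for each chip $j$ of type $\pm$ that is present. Let $b_N^{\pm}$ have mass $1/(NR^2)$ at $(x/R,t)$ for each pure toppling of type $\pm$ at site $x$ and time $t$. Let $m_N$ have mass $1/(NR)$ at $(x/R,t)$ for each mixed toppling.

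\subsection{Mixed topplings}

The following simple observation drives the whole proof.

\begin{lemma}
\label{lem:mixed}
The sum of the first coordinates of the large chips equals the number of mixed topplings so far. In particular, there are at most $CNR$ mixed topplings.
\end{lemma}

\begin{proof}
Insertions and pure topplings do not change the sum. In a mixed toppling, the chip sent right is large and the chip sent left is small, so the sum increases by one. There are at most $N$ large chips, each within distance $CR$ of the origin.
\end{proof}

\begin{lemma}
\label{lem:weak}
Let $\psi$ be a smooth function on $\R^d$. At a moment when $n^{\pm}$ chips of type $\pm$ have been inserted,
\[
\int \psi\,d\sigma_N^{\pm} = \frac{n^{\pm}}{N} \psi(0) + \int \Delta\psi\,db_N^{\pm} \pm \int \partial_1\psi\,dm_N + \mathrm{error},
\]
where the integrals on the right run over the topplings so far. The maximum of the absolute error over all moments tends to $0$ in probability.
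\end{lemma}

\begin{proof}
A pure toppling of type $\pm$ at $x$ changes the left side by
\[
\frac{\Delta\psi(x/R) + O(R^{-1})}{NR^2}.
\]
A mixed toppling changes it by
\[
\frac{\pm\partial_1\psi(x/R) + V \cdot \nabla\psi(x/R) + O(R^{-1})}{NR},
\]
where $V$ is the total sideways displacement of the chips of type $\pm$. By step 4, $V$ is bounded and has conditional mean zero. By \cref{lem:mixed}, the terms involving $V$ form a martingale with variance $O(1/(NR))$, to which Doob's inequality applies. The other errors add up to $O(1/R)$.
\end{proof}

\subsection{An energy estimate}

By tameness, we can choose $H = H_N \geq 1$ with $H/R \to 0$ such that, with probability tending to $1$, no site ever holds more than $H$ chips. For each pure toppling at a site holding at most $H$ chips, count the chips of the opposite type at that site. Let $Z$ be the sum of these counts.

\begin{lemma}
\label{lem:Z}
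We have $\mathbb{E}Z \leq CHNR = o(NR^2)$.
\end{lemma}

\begin{proof}
Suppose that the chosen site holds $i$ large and $j$ small chips, with $n = i+j \leq H$. The toppling is pure and large with probability at most $i/n$, and pure and small with probability at most $j/n$. So its expected contribution to $Z$ is at most $2ij/n$. It is mixed with probability at least $2ij/n^2$, as one sees from the first two chips selected. Hence $\mathbb{E}Z$ is at most $H$ times the expected number of mixed topplings.
\end{proof}

Let $p_\tau = e^{\tau\Delta}\delta_0$ be the heat kernel on $\Z^d$.

\begin{lemma}
\label{lem:energy}
Suppose that no site ever holds more than $H$ chips. Then for all $T \geq 1$,
\[
\sum_{\text{pure topplings}} \; \sum_j p_T(x - X_j) \leq Z + CNT + CNR \big( \sqrt{T} + \sqrt{HR} \big).
\]
Here $x$ is the toppling site and $j$ runs over the chips of the opposite type, in their positions at that moment.
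\end{lemma}

\begin{proof}
Let $K = \int_0^T p_\tau\,d\tau$. Then $K$ is even and nonnegative, $\sum K = T$, and $\Delta K = p_T - \delta_0$. For a lattice unit vector $e$, integration by parts in the Fourier integral for $p_\tau$ gives the standard bound
\[
|p_\tau(z+e) - p_\tau(z)| \leq C(1+\tau)^{-(d+1)/2} \Big( 1 + \frac{|z|}{\sqrt{1+\tau}} \Big)^{-d-3}.
\]
Integrating over $\tau$, we obtain
\begin{equation}
\label{eq:gradK}
|K(z+e) - K(z)| \leq C(1+|z|)^{1-d} \min \Big( 1, \frac{T}{(1+|z|)^2} \Big).
\end{equation}

Define the energy
\[
E = \sum_{i \text{ large}} \; \sum_{j \text{ small}} K(X_i - X_j).
\]
It is $0$ at the start and at most $(2d-1)NT$ at the end. An insertion does not decrease it. A pure toppling at $x$ changes it by
\[
\sum_j \Delta K(x - X_j) = \sum_j p_T(x-X_j) - \#\{j : X_j = x\},
\]
where $j$ runs over the chips of the opposite type.

In a mixed toppling, move the $2d$ chips one at a time, and group the chips they interact with by their distance from $x$. A ball of radius $\ell$ holds at most $CH\ell^d$ chips. Combining this with \cref{lem:avalanche} and \eqref{eq:gradK}, we see that $E$ changes by at most
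\[
C \sum_{\ell = 1,2,4,\dots} \Big( \ell \min(1,T/\ell^2) + \min(H\ell, R/\ell) \Big) \leq C \big( \sqrt T + \sqrt{HR} \big)
\]
in absolute value. Adding up all the changes and using \cref{lem:mixed} gives the result.
\end{proof}

\subsection{Separation in the limit}
\label{sec:setup}

Realize the processes for all $N$ on one probability space. Every subsequence has a further subsequence along which the following hold almost surely:
\begin{itemize}
\item the convergence in \eqref{eq:source} holds for all $t$;
\item the errors in \cref{lem:weak} tend to $0$ for a countable family of $\psi$ which is locally dense in $C^2$, and hence for every smooth $\psi$;
\item for large $N$ no site holds more than $H$ chips, and $Z/(NR^2) \to 0$.
\end{itemize}
Fix such an outcome. The argument from here on is deterministic. All our measures have bounded mass and lie in a fixed compact set. Pass to any further subsequence along which $b_N^{\pm} \to b^{\pm}$ and $m_N \to m$ weakly, and along which the final measures $\sigma_N^+$ converge to some $\sigma^*$.

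By \cref{lem:limit}(4) and \cref{lem:mixed}, the measures $b^{\pm}$ have densities $b_t^{\pm}(x)$ with $b_t^+ + b_t^- = a_t$. Call $t \in (0,1)$ \emph{regular} if $m(\R^d \times \{t\}) = 0$. All but countably many times are regular. If $t$ is regular, then by \cref{lem:weak} the measures $\sigma_N^{\pm}$, taken at \emph{any} moments whose times tend to $t$, converge to limits $\sigma_t^{\pm}$. These satisfy
\begin{equation}
\label{eq:weak}
\int \psi\,\sigma_t^{\pm} = \psi(0) \int_0^t \beta^{\pm} + \int_0^t \!\! \int b_\tau^{\pm}\, \Delta\psi\,dx\,d\tau \pm \int_{\R^d \times [0,t]} \partial_1\psi\,dm,
\end{equation}
with $\beta^+ = \beta$ and $\beta^- = 1-\beta$. Taking moments at the ends of avalanches shows that the $\sigma_t^{\pm}$ are densities with $\sigma_t^+ + \sigma_t^- = \rho_t$.

Call $Q \times J$ a \emph{cylinder} if $Q$ is an open cube, $J$ is an open interval, and the closure of $Q \times J$ lies in the open set
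\[
\{(x,t) : 0<t<1, \ x \in \Omega_t \setminus \{0\}\}.
\]
By \cref{lem:limit}, near a cylinder the functions $a_t$ and $\rho_t$ are bounded above and below by positive constants.

\begin{proposition}
\label{prop:separation}
There is a function $\chi_t(x) \in \{0,1\}$ such that $\sigma_t^+ = \chi_t\rho_t$ and $b_t^+ = \chi_t a_t$ almost everywhere. For each cylinder $Q \times J$, the set $\{\chi_t = 1\}$ has finite perimeter in $Q$ for almost every $t \in J$.
\end{proposition}

\begin{proof}
Let $\eta \colon \R^d \to [0,1]$ be even and continuous, equal to $1$ for $|x| \leq 1$ and to $0$ for $|x| \geq 2$. Put $\eta_r(x) = r^{-d}\eta(x/r)$. Fix $0<r \leq 1$ and apply \cref{lem:energy} with $T = r^2R^2$. By the local central limit theorem, $p_T(z) \geq cN^{-1}\eta_r(z/R)$ for large $N$.

Let $F_N^{\pm}(x,t)$ be the minimum of $(\eta_r * \sigma_N^{\pm})(x)$ over all moments with time $\lceil tN \rceil/N$. Dividing the inequality of \cref{lem:energy} by $NR^2$ gives
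\[
\int F_N^-\,db_N^+ + \int F_N^+\,db_N^- \leq Cr + o(1).
\]
The functions $F_N^{\pm}$ are uniformly bounded. If $(x_N,t_N) \to (x,t)$ and $t$ is regular, then $F_N^{\pm}(x_N,t_N) \to (\eta_r * \sigma_t^{\pm})(x)$. The irregular times are null for $b^{\pm}$, so the extended continuous mapping theorem yields
\begin{equation}
\label{eq:besov}
\int_0^1 \!\! \int \Big( b_t^+\, (\eta_r * \sigma_t^-) + b_t^-\, (\eta_r * \sigma_t^+) \Big)\,dx\,dt \leq Cr.
\end{equation}

Letting $r \to 0$, we find that $b_t^+\sigma_t^- = b_t^-\sigma_t^+ = 0$ almost everywhere. Consider a point of $\Omega_t$ where these identities hold and $a_t,\rho_t > 0$. If $b_t^+>0$, then $\sigma_t^+ = \rho_t$, and so $b_t^+ = a_t$. If $b_t^+=0$, then $b_t^->0$, and so $\sigma_t^+=0$. This proves the first claim.

On a cylinder, \eqref{eq:besov} now says that for small $r$,
\[
\int_J \int_Q r^{-d} \int_{|z| \leq r} |\chi_t(x+z) - \chi_t(x)|\,dz\,dx\,dt \leq Cr,
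\]
where $C$ depends on the cylinder. Hence the mollifications $\chi_t^r$ of $\chi_t$ at scale $r$ satisfy $\int_J \int_Q |\nabla\chi_t^r| \leq C$. The second claim follows from Fatou's lemma and the lower semicontinuity of total variation.
\end{proof}

\section{Sorted rows}
\label{sec:rows}

We remain in the setting of \cref{sec:setup}. Our goal is to show that the interface never has large chips on its left and small chips on its right. Informally, such an interface would release large chips that keep moving right, and this would take more mixed topplings than \cref{lem:mixed} allows.

We use De Giorgi's structure theorem~\cite[Section 5.7]{EG}. If a set $G$ has finite perimeter in $Q$, then it has a reduced boundary $\partial^*G$ with an outer unit normal $\nu$, and $\nabla \ind_G = -\nu\,\mathcal{H}^{d-1}|_{\partial^*G}$ in $Q$. Here $\mathcal{H}^{d-1}$ is Hausdorff measure. At each $x_0 \in \partial^*G$, the sets $(G-x_0)/r$ converge locally in measure to the half-space $\{x \cdot \nu(x_0) < 0\}$ as $r \to 0$.

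Fix a cylinder $Q \times J$. In this section, constants may depend on it. Almost every $t \in J$ has the following properties: it is regular, $\sigma_t^+ = \chi_t\rho_t$ almost everywhere, $G = \{\chi_t=1\}$ has finite perimeter in $Q$, and
\begin{equation}
\label{eq:budget}
m \big( \R^d \times (t-r^2,t] \big) \leq C_t\, r^2 \quad \text{for all small } r.
\end{equation}
The last property holds because a monotone function is differentiable almost everywhere. Fix such a $t$, and let
\[
\Sigma = \{ x \in Q \cap \partial^*G : \nu_1(x) > 0 \}
\]
be the part of the interface that faces the wrong way.

\begin{lemma}
\label{lem:cost}
There are constants $c_0, L_0>0$ such that for every $x_0 \in \Sigma$ and every $L \geq L_0$,
\[
m \big( B(x_0,Lr) \times (t-r^2,t] \big) \geq c_0\, L\, r^2 (Lr)^{d-1}
\]
for all sufficiently small $r$.
\end{lemma}

\begin{proof}
Write $\nu = \nu(x_0)$ and $A = (Lr)^{d-1}$, and let $\mu$ be the left side of the inequality. Let $0<\eps \leq 1$ and $L \geq 4$. The constants below do not depend on $x_0$, $\eps$, $L$ or $r$.

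Fix a smooth even probability density $\kappa$ supported in $[-\frac12,\frac12]$, and put $\kappa_\eps(u) = \eps^{-1}\kappa(u/\eps)$. Let $f$ vanish near $-\infty$ and satisfy
\[
f''(u) = \kappa_\eps(u) - \kappa(u - \tfrac32).
\]
Then $0 \leq f \leq 2$ and $0 \leq f' \leq 1$, and $f'$ is supported in $[-\frac12,2]$. Since $f \geq 1$ on $[1,\infty)$, we have $\kappa(u-\frac32) \leq Cf(u)$. Also, $\int_{-\infty}^0 f \leq \eps^2$.

Fix a smooth even cutoff $0 \leq \phi \leq 1$, supported in the open unit ball and equal to $1$ on the ball of radius $\frac12$. Put
\[
u(x) = \frac{(x-x_0) \cdot \nu}{r}, \qquad \varphi(x) = \phi \Big( \frac{x-x_0}{Lr} \Big), \qquad \psi^{\pm} = f(\pm u)\,\varphi.
\]
We take $r$ so small that $B(x_0,Lr) \times [t-r^2,t] \subset Q \times J$. Because $\nu_1>0$ and $f' \geq 0$, we have
\begin{equation}
\label{eq:sign}
\pm\partial_1\psi^{\pm} \geq -\frac{C}{Lr}.
\end{equation}
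Moreover,
\begin{equation}
\label{eq:lap}
\Delta\psi^{\pm} \geq r^{-2}\kappa_\eps(u)\varphi - Cr^{-2}\psi^{\pm} - e^{\pm}, \qquad \int |e^{\pm}| \leq \frac{CA}{Lr},
\end{equation}
where $e^{\pm}$ collects the terms in which $\varphi$ is differentiated.

Define
\[
Y^{\pm}(\tau) = \int \psi^{\pm}\sigma_\tau^{\pm}, \qquad I^{\pm}(\tau) = r^{-2} \int b_\tau^{\pm}\, \kappa_\eps(u)\varphi.
\]
By \cref{prop:separation}, $b^{\pm} \leq C\sigma^{\pm}$ almost everywhere on the cylinder. Subtract \eqref{eq:weak} at a regular time $\tau \in (t-r^2,t)$ from \eqref{eq:weak} at time $t$. The source term vanishes because $0 \notin Q$. Using \eqref{eq:sign} and \eqref{eq:lap}, we get
\[
Y^{\pm}(\tau) + \int_\tau^t I^{\pm} \leq Y^{\pm}(t) + \frac{CrA}{L} + \frac{C\mu}{Lr} + Cr^{-2} \int_\tau^t Y^{\pm}.
\]
Gronwall's inequality, applied backward from $t$ over an interval of length $r^2$, gives
\begin{equation}
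\label{eq:gronwall}
\int_{t-r^2}^t I^{\pm} \leq C \Big( Y^{\pm}(t) + \frac{rA}{L} + \frac{\mu}{Lr} \Big).
\end{equation}

At time $t$, the density $\sigma_t^{\pm}$ is supported in $\{\pm u<0\}$, apart from a subset of $B(x_0,Lr)$ of volume $o(r^d)$ as $r \to 0$. Hence $Y^{\pm}(t) \leq C\eps^2 rA + o(r^d)$. On the other hand, $b^+ + b^- = a \geq c$, so $\int_{t-r^2}^t (I^+ + I^-) \geq crA$. Adding the two cases of \eqref{eq:gronwall} and dividing by $rA$, we obtain
\[
c \leq C \Big( \eps^2 + \frac1L + \frac{\mu}{Lr^2A} \Big) + o(1).
\]
Choosing $\eps$ small and $L_0$ large completes the proof.
\end{proof}

\begin{proposition}
\label{prop:sorted}
For almost every $t \in (0,1)$, the density $\sigma_t^+$ is a sorted profile.
\end{proposition}

\begin{proof}
We first show that $\mathcal{H}^{d-1}(\Sigma)=0$. Fix $L \geq L_0$. Let $\Sigma_k$ be the set of $x_0 \in \Sigma$ for which the inequality of \cref{lem:cost} holds for all $r<1/k$. These sets increase to $\Sigma$.

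For small $r$, take a maximal family of disjoint balls of radius $Lr$ centered in $\Sigma_k$, and let $n$ be their number. By \eqref{eq:budget},
\[
n(Lr)^{d-1} \leq \frac{C_t}{c_0L}.
\]
The concentric balls of radius $2Lr$ cover $\Sigma_k$. Letting $r \to 0$ and then $k \to \infty$ gives $\mathcal{H}^{d-1}(\Sigma) \leq CC_t/L$. Since $L$ is arbitrary, $\Sigma$ is null.

By the structure theorem, $\partial_1\chi_t \geq 0$ in $Q$. Using countably many cylinders, we conclude that $\partial_1\chi_t \geq 0$ in $\Omega_t \setminus \{0\}$ for almost every $t$. This set meets each row with $y \neq 0$ in an interval, by \cref{lem:limit}(1). So $\chi_t$ is almost everywhere of the form $\ind_{\{x_1>\xi(y)\}}$ on $\Omega_t$.
\end{proof}

\section{Resultant configurations}
\label{sec:resultant}

\cref{prop:sorted} holds at almost every time, whereas the resultant configuration is the one at the particular time $t=1$. We bridge this gap by identifying the limit and showing that it is continuous in time. The uniqueness argument below is Oleinik's classical one for the porous medium equation; see~\cite[Chapter 5]{Vazquez}.

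\begin{proof}[Proof of \cref{prop:pde}]
For existence, make the $k$'th chip large with probability $N\int_{(k-1)/N}^{k/N}\beta$, independently for each $k$. Assign labels so that the large chips get the top ones, and use the uniform rule. Then \eqref{eq:source} holds, so \cref{sec:two,sec:rows} apply.

Use \cref{lem:weak} with $\psi$ depending only on $y$. The term with $m_N$ drops out. So for \emph{every} $t$, the $y$-marginal of $\sigma_N^+$ after $\lfloor tN \rfloor$ avalanches converges to a function $0 \leq h_t \leq \bar\rho_t$, with
\[
h_t = \Delta_y \int_0^t \!\! \int b_\tau^+\,dx_1\,d\tau + \Big( \int_0^t \beta \Big)\delta_0.
\]
By \cref{prop:separation} and \cref{prop:sorted}, for almost every $\tau$ we have $\sigma_\tau^+ = S_\tau(h_\tau)$ and $\int b_\tau^+\,dx_1 = \Psi_\tau(h_\tau)$. Thus $h$ solves \eqref{eq:pde}.

For uniqueness, let $h$ and $h'$ be two solutions, and put
\[
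g_t = h_t - h_t', \qquad B_t = \Psi_t(h_t) - \Psi_t(h_t'), \qquad W_t = \int_0^t B_\tau\,d\tau.
\]
Then $g$ is bounded, $B$ is integrable, both have bounded support, and $g_t = \Delta_y W_t$. Mollifying in $y$, we find
\[
\int_0^1 \!\! \int g_t^\eps B_t^\eps = \int_0^1 \!\! \int \Delta_y W_t^\eps\, \partial_t W_t^\eps = -\frac12 \int |\nabla W_1^\eps|^2 \leq 0.
\]
Letting $\eps \to 0$ gives $\iint gB \leq 0$. But $gB>0$ almost everywhere on $\{g \neq 0\}$. Hence $g_t=0$ for almost every $t$, and then for every $t$ by \eqref{eq:pde}.
\end{proof}

The existence argument applies to any process with source $\beta$ and to any limit as in \cref{sec:setup}. By uniqueness, for every such process the $y$-marginal of the large chips at time $t$ converges in probability to $h_t^\beta$.

\begin{lemma}
\label{lem:scaling}
Let $\beta$ and $\beta'$ be sources, and let $0<q \leq 1$.
\begin{enumerate}
\item We have $\| h_t^\beta - h_t^{\beta'} \|_1 \leq \int_0^t |\beta-\beta'|$.
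\item The solution with source $t \mapsto \beta(qt)$ is $q^{-1/d}h^\beta_{qt}(q^{1/d}y)$.
\item As $q \uparrow 1$, we have $\int x_1 S_q(h_q^\beta) \to \int x_1 S_1(h_1^\beta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), we may assume $\beta \leq \beta'$, by comparing both with their minimum. Divide the chips at random into three classes, inserted at the rates $\beta$, $\beta'-\beta$ and $1-\beta'$. Give these classes the top, middle and bottom labels respectively. The same process then has source $\beta$ for one threshold and $\beta'$ for a lower one. Hence $h_t^\beta \leq h_t^{\beta'}$, and their total masses differ by $\int_0^t (\beta'-\beta)$.

Part (2) follows by substitution in \eqref{eq:pde}, using
\[
\rho_{qt}(q^{1/d}x) = \rho_t(x), \qquad a_{qt}(q^{1/d}x) = q^{2/d-1}a_t(x).
\]

In each row, any two sorted profiles at the same time are nested. Therefore $S_1$ preserves $L^1$ distances. By (1) and (2),
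\[
\big\| S_q(h_q^\beta)(q^{1/d}\,\cdot\,) - S_1(h_1^\beta) \big\|_1 \leq \int_0^1 |\beta(qt) - \beta(t)|\,dt.
\]
The right side tends to $0$ as $q \uparrow 1$, and (3) follows.
\end{proof}

\begin{proposition}
\label{prop:final}
For tame rules and a threshold with source $\beta$, the measure $\sigma_N^+$ of the resultant configuration converges weakly to $S_1(h_1^\beta)$ in probability.
\end{proposition}

\begin{proof}
It suffices to identify the limit $\sigma^*$ of \cref{sec:setup}. We know that $0 \leq \sigma^* \leq s$ and that its $y$-marginal is $h_1^\beta$. Write $S = S_1(h_1^\beta) = s\ind_{\{x_1>\xi(y)\}}$.

By \cref{lem:mixed}, the sum of the first coordinates of the large chips never decreases. So for almost every $q<1$,
\[
\int x_1\sigma^* \geq \int x_1\sigma_q^+ = \int x_1 S_q(h_q^\beta).
\]
\cref{lem:scaling}(3) then gives $\int x_1\sigma^* \geq \int x_1 S$. Since $S$ and $\sigma^*$ have the same $y$-marginal,
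\[
\int (x_1-\xi(y))(S-\sigma^*) \leq 0.
\]
The integrand is nonnegative, so $\sigma^*=S$.
\end{proof}

We can now prove the main theorems.

\begin{proof}[Proof of \cref{thm:limit}]
The threshold $\theta N$ has source $\beta_\theta$. Write $S_1(h_1^{\beta_\theta}) = s\ind_{G_\theta}$ with $G_\theta = \{x_1>\xi_\theta(y)\}$. By \cref{prop:final}, this density is the limit of the chips with labels above $\theta N$. Hence the sets $G_\theta \cap \Omega$ decrease with $\theta$ up to null sets, and $\int_{G_\theta} s = 1-\theta$. Define
\[
\lambda(x) = \sup \{ \theta \in \mathbb{Q} \cap [0,1] : x \in G_\theta \},
\]
with $\sup\emptyset = 0$. This function is nondecreasing in $x_1$. The set $\{\lambda>\theta\}$ is the union of the $G_{\theta'}$ over rational $\theta' \in (\theta,1]$. Comparing masses gives \eqref{eq:levels}.

We have thus proved the required convergence for $F(x,u) = \psi(x)\ind_{\{u>\theta\}}$ with $\psi$ continuous. Any continuous $F$ is a uniform limit of linear combinations of such functions on compact subsets of $\R^d \times [0,1]$, apart from the value $u=0$. That value is not taken by the labels and is taken by $\lambda$ only on an $s$-null set.
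\end{proof}

\begin{proof}[Proof of \cref{thm:sort}]
By compactness of the set of permutons, we may pass to a subsequence along which the insertion orders converge. Let $\lambda$ be given by \cref{thm:limit}, and let $\eps>0$. Mollifying $\lambda$, we obtain a continuous function $g$, nondecreasing in $x_1$, with $\int |\lambda-g|\,s < \eps$. By \cref{thm:limit}, with probability tending to $1$,
\[
\sum_{j=1}^N \big| j - Ng(X_j/R) \big| < \eps N^2.
\]
Along the word $w$ of a row, the corresponding values $v_i$ of $Ng(X_j/R)$ are nondecreasing. Increasing rearrangement does not increase $\ell^1$ distances, so $\sum_i |w_i^{\uparrow} - v_i| \leq \sum_i |w_i - v_i|$. The triangle inequality gives $\dis < 2\eps N^2$.
\end{proof}

\begin{proof}[Proof of \cref{thm:random}]
Here $\gamma$ is Lebesgue measure, so $\beta_\theta = 1-\theta$ is constant. Both $\rho_t$ and $a_t$ are even in $x_1$, and $\bar\rho_t$ solves \eqref{eq:pde} with source $1$. Hence $\bar\rho_t/2$ solves it with source $1/2$. The corresponding sorted profile is $s\ind_{\{x_1>0\}}$, which proves the second claim.

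For the first claim, we show that $\lambda$ is strictly increasing along almost every row of $\Omega$. Write $h^\theta$ for the solution with source $1-\theta$, and put
\[
B_\theta = \Psi_1(h_1^\theta), \qquad W_\theta = \int_0^1 \Psi_t(h_t^\theta)\,dt.
\]
By \cref{lem:scaling}(2), we have $\Psi_t(h_t^\theta)(y) = t^{3/d-1}B_\theta(t^{-1/d}y)$. Therefore
\[
\int_0^t \Psi_\tau(h_\tau^\theta)(y)\,d\tau = t^{3/d}\,W_\theta(t^{-1/d}y).
\]
Differentiating at $t=1$ in the sense of distributions gives
\[
B_\theta = \frac1d \big( 3W_\theta - y \cdot \nabla W_\theta \big).
\]

By \eqref{eq:pde}, the compactly supported function $W_\theta$ is the convolution of $h_1^\theta - (1-\theta)\delta_0$ with the fundamental solution of $\Delta_y$. The functions $h_1^\theta$ are uniformly bounded, so by \cref{lem:scaling}(1) they depend continuously on $\theta$ in every $L^p$ with $p$ finite. Hence $W_\theta$, $\nabla W_\theta$ and $B_\theta$ have versions that are jointly continuous in $(\theta,y)$ for $y \neq 0$.

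For almost every $y$ and all rational $\theta$,
\[
B_\theta(y) = \int a_1(x_1,y)\, \ind_{\{\lambda(x_1,y)>\theta\}}\,dx_1.
\]
The right side is monotone in $\theta$, so it has no jumps in $(0,1)$. The sets $\{\lambda=0\}$ and $\{\lambda=1\}$ are null in $\Omega$. Since $a_1>0$ on $\Omega$, every level set of $\lambda$ has length zero in almost every row of $\Omega$, as claimed.

Now fix $\eps>0$. Choose a continuous $g$, nondecreasing in $x_1$, with $\int |\lambda-g|\,s<\eps^2$. Choose a compact set $\Omega' \subset \Omega$ whose interior has $s$-mass greater than $1-\eps$. Call chip $j$ \emph{good} if $X_j/R \in \Omega'$ and $|j/N - g(X_j/R)| \leq \eps$. By \cref{thm:limit}, with probability tending to $1$, all but $3\eps N$ chips are good. The other chips take part in at most $C\eps NR$ inversions.

If two good chips form an inversion, then their values of $g$ differ by at most $2\eps$. Each site holds fewer than $2d$ chips, and $NR = R^{d+1}$. So the upper limit of the number of such pairs, divided by $NR$, is at most $C$ times the volume of the compact set
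\[
\big\{ (x_1,x_1',y) : (x_1,y),(x_1',y) \in \Omega', \ |g(x_1,y)-g(x_1',y)| \leq 2\eps \big\}.
\]
Since $s \geq d$ on $\Omega$, we have $|g-\lambda| \leq \eps$ outside a subset of $\Omega$ of volume at most $\eps$. The volume above is therefore at most $C\eps$ plus the volume of
\[
\big\{ (x_1,x_1',y) : (x_1,y),(x_1',y) \in \Omega, \ |\lambda(x_1,y)-\lambda(x_1',y)| \leq 4\eps \big\}.
\]
By strict monotonicity this tends to $0$ with $\eps$, which completes the proof.
\end{proof}

\begin{thebibliography}{HKMRS13}

\bibitem[AB21]{AB}
Arvind Ayyer and Be\'ata B\'enyi.
\newblock Toppling on permutations with an extra chip.
\newblock arXiv:2104.13654, 2021.

\bibitem[AHT20]{AHT}
Arvind Ayyer, Daniel Hathcock, and Prasad Tetali.
\newblock Toppleable permutations, excedances and acyclic orientations.
\newblock arXiv:2010.11236, 2020.

\bibitem[AS19]{AS}
Hayk Aleksanyan and Henrik Shahgholian.
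\newblock Discrete balayage and boundary sandpile.
\newblock {\em J. Anal. Math.}, 138:361--403, 2019.

\bibitem[BMM21]{BMM}
Vincent Bansaye, Ayman Moussa, and Felipe Mu\~noz-Hern\'andez.
\newblock Stability of a cross-diffusion system and approximation by repulsive random walks: a duality approach.
\newblock arXiv:2109.07146, 2021.

\bibitem[Dha90]{Dhar}
Deepak Dhar.
\newblock Self-organized critical state of sandpile automaton models.
\newblock {\em Phys. Rev. Lett.}, 64:1613--1616, 1990.

\bibitem[EG92]{EG}
Lawrence C. Evans and Ronald F. Gariepy.
\newblock {\em Measure theory and fine properties of functions}.
\newblock CRC Press, 1992.

\bibitem[FLP10]{FLP}
Anne Fey, Lionel Levine, and Yuval Peres.
\newblock Growth rates and explosions in sandpiles.
\newblock {\em J. Stat. Phys.}, 138:143--159, 2010.

\bibitem[GHMP21]{GHMP}
Pavel Galashin, Sam Hopkins, Thomas McConville, and Alexander Postnikov.
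\newblock Root system chip-firing II: Central-firing.
\newblock {\em Int. Math. Res. Not.}, (13):10037--10072, 2021.

\bibitem[GLS25]{GLS}
Annika Gonzalez-Zugasti, Ryan Lynch, and Dylan Snustad.
\newblock Labeled chip-firing on star graphs.
\newblock arXiv:2510.27082, 2025.

\bibitem[HKMRS13]{HKMRS}
Carlos Hoppen, Yoshiharu Kohayakawa, Carlos Gustavo Moreira, Bal\'azs R\'ath, and Rudini Menezes Sampaio.
\newblock Limits of permutation sequences.
\newblock {\em J. Combin. Theory Ser. B}, 103:93--113, 2013.

\bibitem[HMP17]{HMP}
Sam Hopkins, Thomas McConville, and James Propp.
\newblock Sorting via chip-firing.
\newblock {\em Electron. J. Combin.}, 24(3):Paper No. 3.13, 2017.

\bibitem[IKL26]{IKL}
Ryota Inagaki, Tanya Khovanova, and Austin Luo.
\newblock Labeled chip-firing on ordered directed graphs.
\newblock arXiv:2611.25137, 2026.

\bibitem[IL25]{IL}
Ryota Inagaki and Aaron Lin.
\newblock Labeled chip-firing on undirected $k$-ary trees.
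\newblock arXiv:2509.17358, 2025.

\bibitem[KL20]{KL}
Caroline Klivans and Patrick Liscio.
\newblock Confluence in labeled chip-firing.
\newblock arXiv:2006.12324, 2020.

\bibitem[Knu73]{Knuth}
Donald E. Knuth.
\newblock {\em The art of computer programming. Volume 3: Sorting and searching}.
\newblock Addison-Wesley, 1973.

\bibitem[LP09]{LP}
Lionel Levine and Yuval Peres.
\newblock Strong spherical asymptotics for rotor-router aggregation and the divisible sandpile.
\newblock {\em Potential Anal.}, 30:1--27, 2009.

\bibitem[MN22]{MN}
Gregg Musiker and Son Nguyen.
\newblock Labeled chip-firing on binary trees with $2^n-1$ chips.
\newblock arXiv:2206.02007, 2022.

\bibitem[PS97]{PiS}
Michel Pierre and Didier Schmitt.
\newblock Blowup in reaction-diffusion systems with dissipation of mass.
\newblock {\em SIAM J. Math. Anal.}, 28:259--269, 1997.

\bibitem[PS13]{PS}
Wesley Pegden and Charles K. Smart.
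\newblock Convergence of the Abelian sandpile.
\newblock {\em Duke Math. J.}, 162:627--642, 2013. arXiv:1105.0111.

\bibitem[V\'az07]{Vazquez}
Juan Luis V\'azquez.
\newblock {\em The porous medium equation: Mathematical theory}.
\newblock Oxford University Press, 2007.

\end{thebibliography}

\end{document}
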